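# Classification of the Reductions of Multicomponent mKdV Equations on Symmetric Spaces of DIII-Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reductions of the multicomponent modified Korteweg–de Vries (MMKdV) equations related to $so(2r)$ are classified for all ranks $r\ge3$ and all finite reduction groups. Each reduced system decouples into elementary ones, and an explicit criterion decides which collections of these occur in a given rank. A second criterion covers arbitrary pointwise constraints and shows that some reductions come from no reduction group. All local Hamiltonian operators of sums of elementary systems are found, with no bound on their order. For $so(8)$ the focusing equation has exactly 25 inequivalent nonzero reductions, itself included. Of these, 24 come from reduction groups and 14 have no local Hamiltonian structure.

*Mathematics Subject Classification:* 37K10; 37K30; 35Q53; 17C50

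## 1 Introduction

The equation $q_t+q_{xxx}\pm6q^2q_x=0$ is the simplest member of a family that Athorne and Fordy [2] attached to the Hermitian symmetric spaces. For the series **DIII** the Lax operator is

$$
L=i\frac{d}{dx}+Q-\lambda J,\qquad Q=\begin{pmatrix}0&q\\p&0\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\tag{1.1}
$$

where $q$ and $p$ are complex skew-symmetric $r\times r$ matrices, $r\ge3$. The MMKdV equation reads

$$
Q_t+Q_{xxx}+3(Q_xQ^2+Q^2Q_x)=0.\tag{1.2}
$$

Gerdjikov and Kostov [6] applied Mikhailov's reduction group [17] to (1.2). They worked out examples for $so(8)$ with the groups $\mathbb Z_2$, $\mathbb Z_3$, $\mathbb Z_4$, and observed that reductions reversing $J$ can destroy the canonical Poisson bracket. Examples for the companion nonlinear Schrödinger (NLS) equations, up to $so(12)$, appear in [7, 8]; nonlocal reductions are treated in [9]. These papers study particular groups in particular algebras.

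In another direction, Svinolupov [25] related mKdV systems to Jordan triple systems; see also [24]. The simple real triple systems are known [14, 16, 19]. That theory lists candidates for the reduced equations, but it does not say which of them a reduction group can produce, or in which rank.

The purpose of this paper is to answer these questions. We introduce *elementary systems*, each of which has a type $X$, a subgroup $K$ of $\mathbb Z_2\times\mathbb Z_2$ and an explicit minimal rank $r(X)$. The results are as follows.

1. Every pointwise reduction of (1.2) consists of decoupled elementary systems, possibly followed by a chain of linear equations. A collection of elementary systems occurs if and only if $\sum r(X_j)\le r$.
2. For a finite reduction group the linear chain is absent. A collection occurs if and only if $\sum[K:K_j]\,r(X_j)\le r$, where $K$ is generated by the $K_j$, and, unless $r=4$, it contains none of the systems called spinorial below.
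3. An elementary system whose group contains $\lambda\mapsto-\lambda$ has no local Hamiltonian structure of any order, unless it is a scalar mKdV equation.

Section 2 collects facts about graded algebras and the reduction group. In Section 3 we compute $r(X)$. Statements 1 and 2 are proved in Sections 4 and 5. Section 6 gives explicit lists for the focusing equation and for $so(8)$. Section 7 treats the Hamiltonian structures, and Section 8 contains the conclusions.

## 2 Preliminaries

### 2.1 Graded Lie algebras and triple systems

A *graded algebra* is a finite-dimensional complex Lie algebra $\mathfrak a=\mathfrak a_-\oplus\mathfrak a_0\oplus\mathfrak a_+$ with degrees $-1,0,1$. On $\mathfrak m(\mathfrak a)=\mathfrak a_+\oplus\mathfrak a_-$ put

$$
\{a,b,c\}=[[a_+,b_-],c_+]+[[a_-,b_+],c_-].\tag{2.1}
$$

This product is symmetric in $a$ and $c$. A real subspace $W$ closed under it is a *triple system*, and it carries the equation

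$$
u_t+u_{xxx}+3\{u,u,u_x\}=0,\qquad u\in W.\tag{2.2}
$$

The equation determines the product. Indeed, if $T(a,b;c)=\{a,b,c\}+\{b,a,c\}$, then

$$
2\{a,b,c\}=T(a,b;c)+T(b,c;a)-T(a,c;b).\tag{2.3}
$$

Two equations (2.2) are *equivalent* if an invertible real-linear change of $u$ relates them, that is, if the triple systems are isomorphic. Direct sums correspond to decoupled equations. We write

$$
(a\square b)c=\{a,b,c\},\qquad \tau(a,b)=\operatorname{tr}_W(a\square b).
$$

A *polarized space of rank $r$* is a complex space $V=V_+\oplus V_-$ with a nondegenerate symmetric bilinear form for which $V_\pm$ are isotropic of dimension $r$. Let $J=\pm1$ on $V_\pm$. Then $\frac12\operatorname{ad}J$ grades $\mathfrak g=so(V)$, and $\mathfrak m=\mathfrak m(\mathfrak g)$ is the space of potentials (1.1). Since $\mathfrak g_+\mathfrak g_+=\mathfrak g_-\mathfrak g_-=0$, we have $\{a,b,c\}=abc+cba$. Thus (2.2) on $\mathfrak m$ is (1.2).

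A simple algebra $\mathfrak s$ with nontrivial grading has one of the following *types* $X$ [11]:

- AIII$(m,n)$, with $\mathfrak s=sl(m+n)$ and $1\le m\le n$;
- CI$(n)$, with $\mathfrak s=sp(2n)$ and $n\ge2$;
- DIII$(n)$, with $\mathfrak s=so(2n)$ and $n\ge3$;
- BDI$(n)$, with $\mathfrak s=so(n+2)$ and $n\ge3$;
- EIII and EVII.

The coincidences are AIII$(1,3)=$ DIII$(3)$, BDI$(3)=$ CI$(2)$, BDI$(4)=$ AIII$(2,2)$ and BDI$(6)=$ DIII$(4)$. The grading is given by $\frac12\operatorname{ad}J_X$ for a unique $J_X\in\mathfrak s_0$. The algebra $\mathfrak s_0=[\mathfrak s_+,\mathfrak s_-]$ acts faithfully and irreducibly on $\mathfrak s_+$.

### 2.2 The reduction group

A *symmetry* of a graded algebra is a linear or antilinear automorphism $g$ that preserves or reverses the grading. We assign to it a map $\chi(g)$ of the spectral parameter:

| | preserves the grading | reverses the grading |
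|---|---|---|
| linear | $1:\lambda\mapsto\lambda$ | $\sigma:\lambda\mapsto-\lambda$ |
| antilinear | $\kappa:\lambda\mapsto-\bar\lambda$ | $\sigma\kappa:\lambda\mapsto\bar\lambda$ |

Thus $\chi$ is a homomorphism into $\mathbb K=\{1,\sigma,\kappa,\sigma\kappa\}\simeq\mathbb Z_2\times\mathbb Z_2$.

Put $U(\lambda)=Q-\lambda J$. Each of the four kinds of reduction condition in [6, Section 4.4] has the form

$$
g(iU(\lambda))=iU(\gamma(\lambda)),
$$

where $g$ is a constant linear or antilinear automorphism of $\mathfrak g$. Setting $Q=0$ gives $g(J)\in\mathbb CJ$, and the spectrum of $\operatorname{ad}J$ forces $g(J)=\pm J$. Hence $g$ is a symmetry, $\gamma=\chi(g)$, and the constraint on the potential is $g(iQ)=iQ$.

The involution $\operatorname{Ad}J$ commutes with all symmetries and equals $-1$ on $\mathfrak m$. After composing the antilinear elements of the group with it, the constraint becomes $g(Q)=Q$. Accordingly, a *finite order reduction* is the fixed space $\mathfrak m^G$ of a finite group $G$ of symmetries of $\mathfrak g$.

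### 2.3 Elementary systems

Let $K$ be a subgroup of $\mathbb K$. A *$K$-structure* on a graded algebra is an action of $K$ by symmetries such that $\chi(k)=k$.

**Definition.** An *elementary system* of type $X$ with group $K$ is the triple system $\mathfrak m(\mathfrak s)^K$, where $\mathfrak s$ is simple of type $X$ and carries a $K$-structure.

In other words, it is an Athorne–Fordy system reduced by at most two commuting involutions. These are the simple real Jordan triple systems; those of classical type are listed in [19]. The rest of this subsection is a form of the Kantor–Koecher–Tits correspondence.

Let $\mathfrak a$ be semisimple with a $K$-structure. Its simple ideals are graded, and $K$ permutes those with nontrivial grading. Choose an ideal $\mathfrak s_j$ in each orbit and let $K_j$ be its stabilizer. Taking components in the $\mathfrak s_j$ gives

$$
\mathfrak m(\mathfrak a)^K\simeq\bigoplus_j\mathfrak m(\mathfrak s_j)^{K_j}.\tag{2.4}
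$$

We call the summands *blocks*.

For any graded $\mathfrak a$ and $k\in\mathbb K$, let $\mathfrak a^{[k]}$ be $\mathfrak a$ with its complex structure or grading (or both) reversed, so that the identity map $\mathfrak a\to\mathfrak a^{[k]}$ has $\chi=k$. This does not change the type of a simple algebra. If $\mathfrak a$ has a $K$-structure, write $\mathbb K=K\times K'$ and put $\hat{\mathfrak a}=\bigoplus_{k\in K'}\mathfrak a^{[k]}$. Let $K$ act diagonally and let $K'$ permute the summands. This is a $\mathbb K$-structure, and

$$
\mathfrak m(\hat{\mathfrak a})^{\mathbb K}\simeq\mathfrak m(\mathfrak a)^K.\tag{2.5}
$$

Finally, let $\mathfrak l$ have a $\mathbb K$-structure and put $W=\mathfrak m(\mathfrak l)^{\mathbb K}$. Then $W$ consists of the elements $a+\sigma a$ with $a$ in the real form $\mathfrak l_+^\kappa$ of $\mathfrak l_+$. Hence $a\mapsto a_\pm$ gives isomorphisms

$$
W\otimes_{\mathbb R}\mathbb C\simeq\mathfrak l_\pm.\tag{2.6}
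$$

**Lemma 1.** *Let $W$ be a direct sum of elementary systems. Then $W$ determines the algebras $\mathfrak s_j$ with their $K_j$-structures, up to order, isomorphism and the changes $\mathfrak s_j\to\mathfrak s_j^{[k]}$. The form $\tau$ is symmetric and nondegenerate, and*

$$
\tau(\{a,b,c\},d)=\tau(c,\{b,a,d\}).\tag{2.7}
$$

*Proof.* By (2.5), $W=\mathfrak m(\mathfrak l)^{\mathbb K}$ with $\mathfrak l=\bigoplus\hat{\mathfrak s}_j$. Formula (2.6) recovers $\mathfrak l_\pm$, and the action of $\mathbb K$ on them, from $W$. The algebra $\mathfrak l_0$ acts faithfully on $\mathfrak m(\mathfrak l)$ and is spanned by the elements $[a_+,b_-]$, whose action is given by the triple product. So $W$ determines $\mathfrak l$ with its $\mathbb K$-structure, and therefore the orbits of simple ideals.

Let $B$ be the Killing form of $\mathfrak l$, and let $\frac12\operatorname{ad}J_{\mathfrak l}$ give the grading. For $h\in\mathfrak l_0$ we have $B(J_{\mathfrak l},h)=4\operatorname{tr}_{\mathfrak l_+}\operatorname{ad}h$. Taking $h=[a_+,b_-]$ gives $\tau(a,b)=\frac12B(a_+,b_-)$. The remaining claims follow because $B$ is nondegenerate, invariant and preserved by $\sigma$. ∎

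## 3 The minimal rank of a graded algebra

Let $r(X)$ be the least rank of a polarized space $V$ admitting a nonzero graded homomorphism $\pi:\mathfrak s\to so(V)$, where $\mathfrak s$ has type $X$. If there is none, put $r(X)=\infty$. Such homomorphisms were studied by Satake [22] and Ihara [12] as holomorphic embeddings of symmetric domains. The two lemmas below extract what we need from that theory.

Call an irreducible $\mathfrak s$-module *short* if $J_X$ has exactly two eigenvalues on it. The complete list of short modules is the following ([22]; see also [4, 1.3.9]):

- for AIII$(1,n)$, the modules $\Lambda^k\mathbb C^{n+1}$ with $1\le k\le n$;
- for AIII$(m,n)$ with $m\ge2$, the module $\mathbb C^{m+n}$ and its dual;
- for CI$(n)$, and for DIII$(n)$ with $n\ge5$, the module $\mathbb C^{2n}$;
- for BDI$(n)$, the spin module or the two half-spin modules;
- for EIII and EVII, none.

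**Lemma 2.** *The minimal ranks are:*

| $X$ | $r(X)$ |
|---|---|
| AIII$(m,n)$, $(m,n)\ne(1,3)$ | $m+n$ |
| CI$(n)$ | $2n$ |
| DIII$(n)$ | $n$ |
| BDI$(n)$, $n\equiv5,6,7\pmod 8$ | $2^{\lfloor(n-1)/2\rfloor}$ |
| BDI$(n)$, other $n$ | $2^{\lfloor(n+1)/2\rfloor}$ |
| EIII, EVII | $\infty$ |

*Proof.* For a short module $M$, put $d(M)=\frac12\dim M$ if $M$ is orthogonal and $d(M)=\dim M$ otherwise. We show that $r(X)=\min d(M)$.

Write $M=M_+\oplus M_-$ for the eigenspaces of $J_X$, with the larger eigenvalue on $M_+$. If $M$ is orthogonal, the eigenvalues are $\pm1$ and $V=M$ is polarized. Otherwise take $V=M\oplus M^*$ with $V_\pm=M_\pm\oplus(M_\mp)^*$. In both cases we get a graded embedding of rank $d(M)$.

Conversely, let $\pi$ be given in rank $r$. The operator $Z=J-\pi(J_X)$ commutes with $\pi(\mathfrak s)$. Choose an irreducible submodule $M$ inside an eigenspace of $Z$ on $\pi(\mathfrak s)V$. It is nontrivial, and $\pi(J_X)=J-\mathrm{const}$ on it, so it is short. The bilinear form is either nondegenerate or zero on $M$. In the first case $M$ is orthogonal and $2r\ge\dim M$. In the second case $r\ge\dim M$. Thus $r\ge d(M)$.

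It remains to read the list. The module $\Lambda^k\mathbb C^{n+1}$ has dimension at least $n+1$, and is orthogonal only when $n+1=2k$ with $k$ even. Among even $k$, the inequality $\frac12\binom{2k}{k}<2k$ holds only for $k=2$, which gives DIII$(3)$. The defining modules of $sl$ and $sp$ are not orthogonal. The (half-)spin modules of $so(n+2)$ have dimension $2^{\lfloor(n+1)/2\rfloor}$ and are orthogonal exactly when $n+2\equiv0,\pm1\pmod8$. ∎

**Lemma 3.** *Let $\pi_j:\mathfrak s_j\to so(V)$ be nonzero graded homomorphisms of simple algebras of types $X_j$, with commuting images. Then the spaces $V_j=\pi_j(\mathfrak s_j)V$ are mutually orthogonal polarized subspaces, and $\sum r(X_j)\le r$.*

*Proof.* Let $j\ne k$. Since $\mathfrak g_+\mathfrak g_+=0$, we have $\pi_j(x)\pi_k(y)=0$ when $x$ and $y$ both have degree 1. For fixed $y$, the elements $x$ with $\pi_j(x)\pi_k(y)=0$ form an ideal of $\mathfrak s_j$, because the images commute. The same holds with $x$ and $y$ exchanged. By simplicity, $\pi_j(\mathfrak s_j)\pi_k(\mathfrak s_k)=0$, and so $V_j\perp V_k$.

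The space $V_j^\perp$ consists of the $\mathfrak s_j$-invariant vectors. It meets $V_j$ trivially by complete reducibility, so $V_j$ is nondegenerate. It is $J$-invariant because $J$ normalizes $\pi_j(\mathfrak s_j)$. Hence it is polarized, of rank at least $r(X_j)$. ∎

## 4 Pointwise reductions of MMKdV equations

We first consider constraints that need not come from a group. Let $N\ni0$ be a connected smooth submanifold of $\mathfrak m$. The constraint $Q\in N$ is *compatible* with (1.2) if $Q_{xxx}+3\{Q,Q,Q_x\}$ is tangent to $N$ along every smooth curve $Q(x)$ in $N$.

In a local parametrization $Q=f(y(x))$, the only term of this expression containing $y_{xx}$ is $3f''(y_x,y_{xx})$. Compatibility therefore forces the second fundamental form of $N$ to vanish, so $N$ is open in a real linear subspace $W$. By (2.3), the remaining condition says that $W$ is closed under the triple product. Thus the *pointwise reductions* of (1.2) are the triple systems $W\subset\mathfrak m$.

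**Theorem 1.** *(a) Every pointwise reduction has a vector space decomposition $W=U_0\oplus U_1\oplus\dots\oplus U_s$ with the following properties. The space $U_0$ is a triple system, unique up to isomorphism, and is a direct sum of elementary systems. The component $u_0$ of $u$ satisfies (2.2) in $U_0$. For $j\ge1$, the component $u_j$ satisfies a linear, possibly inhomogeneous, equation whose coefficients depend only on $u_0,\dots,u_{j-1}$ and their $x$-derivatives.*

*(b) A direct sum of elementary systems of types $X_j$ is equivalent to a pointwise reduction in rank $r$ if and only if*

$$
\sum_j r(X_j)\le r.\tag{4.1}
$$

*Proof.* (a) Apply (2.5) to $\mathfrak g$ with $K=\{1\}$. The projection $\pi:\hat{\mathfrak g}\to\mathfrak g^{[1]}=\mathfrak g$ identifies $\mathfrak m(\hat{\mathfrak g})^{\mathbb K}$ with $\mathfrak m$. Let $\mathfrak l_\pm\subset\hat{\mathfrak g}_\pm$ be the images of $W\otimes\mathbb C$ under (2.6). Since $W$ is closed under the product,

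$$
\mathfrak l=\mathfrak l_-\oplus[\mathfrak l_+,\mathfrak l_-]\oplus\mathfrak l_+
$$

is a $\mathbb K$-invariant subalgebra, and $W=\mathfrak m(\mathfrak l)^{\mathbb K}$.

The group $\mathbb K$ and the circle acting by $e^{ij\varphi}$ in degree $j$ generate a compact group. By Mostow's theorem [18], a compact group of automorphisms of a real Lie algebra preserves some Levi subalgebra. Let $\mathfrak a\subset\mathfrak l$ be such a subalgebra. It is complex, being conjugate to a complex Levi subalgebra by Malcev's theorem. It is graded because it is invariant under the circle. By (2.4), $U_0=\mathfrak m(\mathfrak a)^{\mathbb K}$ is a direct sum of elementary systems.

Let $\mathfrak n$ be the nilradical of $\mathfrak l$. Every derivation maps the radical into $\mathfrak n$ [13]. Applied to the grading derivation, this shows that the parts of degree $\pm1$ of the radical lie in $\mathfrak n$. Hence $W=U_0\oplus(W\cap\mathfrak n)$.

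Put $\mathfrak n^0=\mathfrak l$, $\mathfrak n^1=\mathfrak n$, $\mathfrak n^{j+1}=[\mathfrak n,\mathfrak n^j]$ for $j\ge1$, and $W^j=W\cap\mathfrak n^j$. These spaces vanish for large $j$, and

$$
\{W^i,W^j,W^k\}\subset W^{i+j+k}.\tag{4.2}
$$

For $j\ge1$ choose $U_j$ with $W^j=U_j\oplus W^{j+1}$. The term $\{u_a,u_b,\partial_xu_c\}$ enters the equation for $u_j$ only if $a+b+c\le j$. This gives the stated form of the equations.

By (4.2), $a\square b$ is nilpotent for $a\in W^1$ and all $b$. Conversely, if $a\square b$ is nilpotent for all $b$, then the class of $a$ in $W/W^1\simeq U_0$ lies in the kernel of the trace form. That class is zero by Lemma 1. So $W^1$ and $W/W^1$ are determined by the triple system $W$.

(b) Suppose $W\subset\mathfrak m$ is isomorphic to the given sum. Then $W^1=0$, since $\tau$ is nondegenerate. By Lemma 1, the blocks correspond to the $\mathbb K$-orbits of nontrivially graded simple ideals of $\mathfrak a$. As $\pi$ is injective on $W$, each orbit contains an ideal on which $\pi\neq0$. Lemma 3 gives (4.1).

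Conversely, embed each $\mathfrak s_j$ in rank $r(X_j)$ and take the orthogonal sum of these spaces. Then add a polarized space of rank $r-\sum r(X_j)$ on which the potential vanishes. ∎

**Remark 1.** When $W^1=0$, Lemma 3 also describes the effect of the reduction on the scattering data. Both $Q$ and $J$ preserve the spaces $V_j$, and $Q$ vanishes on their common orthogonal complement. So $L$ and its scattering matrix are block diagonal, and each diagonal block depends on one elementary system only.

## 5 Finite order reductions of MMKdV equations

### 5.1 The classification

A symmetry $g$ of $\mathfrak s$ permutes the short modules: one composes the representation with $g$, and conjugates the module if $g$ is antilinear. The type DIII$(4)=$ BDI$(6)$ has two short modules.

**Definition.** An elementary system is *spinorial* if either its type is BDI$(n)$ with $n=5$ or $n\ge7$, or its type is DIII$(4)$ and some element of its group exchanges the two short modules.

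By Lemma 1, this property depends only on the equivalence class of the system.

**Theorem 2.** *Let $r\ge3$ and let $K$ be a subgroup of $\mathbb K$. A system (2.2) is equivalent to $\mathfrak m^G$ for a finite group $G$ of symmetries of $so(2r)$ with $\chi(G)=K$ if and only if the following conditions hold.*

1. *It is a direct sum of elementary systems with types $X_j$ and groups $K_j\subset K$.*
2. *These satisfy*
$$
\sum_j[K:K_j]\,r(X_j)\le r.\tag{5.1}
$$
3. *Either $r=4$, or no block is spinorial.*

If $K$ is not prescribed, it suffices to test the group generated by the $K_j$.

The proof uses the automorphism groups of the classical algebras [13, Chapter IX]. The automorphisms of $sp(2n)$ are inner, and those of $sl(N)$ are inner up to $x\mapsto-x^T$. An automorphism of $so(2n)$, $n\ge3$, comes from $O(2n)$ exactly when it preserves the class of the module $\mathbb C^{2n}$. This is automatic for $n\ne4$. Antilinear automorphisms are obtained by composing with complex conjugation.

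Below, an *isometry* is a linear map preserving the bilinear form or an antilinear map conjugating it. We extend $\chi$ to isometries $A$ with $AJ=\pm JA$ by the table of Section 2.2.

### 5.2 Necessity of the conditions

Let $G_0$ be the kernel of $\chi$ on $G$. The fixed algebra $\mathfrak g^{G_0}$ is reductive and contains $J$. Its derived algebra is therefore graded and contains $\mathfrak m^{G_0}$. The quotient $G/G_0=K$ gives it a $K$-structure, so (2.4) proves condition 1. The $j$-th orbit consists of $[K:K_j]$ ideals of type $X_j$. Lemma 3, applied to all these ideals, gives (5.1).

Now let $r\ne4$. We use the argument behind Dyson's threefold way [5, 10]. The preimage $F$ of $G_0$ in $O(V)$ is finite and commutes with $J$. Decompose

$$
V=\bigoplus_\nu E_\nu\otimes M_\nu,
$$

where $E_\nu$ runs over the irreducible $F$-modules. The operator $J$ acts on each $M_\nu$ as an involution. If $m_\nu$ is the multiplicity of $E_\nu$ in $V_+$, its eigenspaces have dimensions $m_\nu$ and $m_{\nu^*}$, because $V_-\simeq V_+^*$. By Schur's lemma,

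$$
\mathfrak g^{G_0}=\bigoplus_{E_\nu\ \mathrm{orthogonal}}so(2m_\nu)\ \oplus\bigoplus_{E_\nu\ \mathrm{symplectic}}sp(2m_\nu)\ \oplus\bigoplus_{\{\nu,\nu^*\},\ \nu\neq\nu^*}gl(m_\nu+m_{\nu^*}).\tag{5.2}
$$

The nontrivially graded simple ideals thus have types DIII, CI or AIII. A summand $so(4)$ or $sp(2)$ contributes one ideal of type AIII$(1,1)$.

An ideal of type DIII$(4)$ is a summand $so(M_\nu)$ with $\dim M_\nu=8$, and $M_\nu$ is its only nontrivial constituent in $V$. An element of $G$ stabilizing this ideal is induced by an isometry of $V$, so it preserves the class of $M_\nu$. This proves condition 3.

### 5.3 Construction of the reduction groups

*Step 1: one non-spinorial block.* Let $W_j=\mathfrak m(\mathfrak s)^{K_j}$ have type $X$. We choose a graded embedding $\mathfrak s\subset so(V_j)$ of rank $r(X)$ and a group $\mathcal G$ of isometries normalizing $\mathfrak s$.

- For DIII$(n)$, take $V_j=\mathbb C^{2n}$. Let $\mathcal G$ be generated by $O(2n)$ and complex conjugation.
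- For CI$(n)$, take $V_j=\mathbb C^{2n}\otimes\mathbb C^2$ with the product of the standard symplectic forms. Let $\mathcal G$ be generated by $Sp(2n)\otimes1$, by $1\otimes Q_8$ and by conjugation. Here $Q_8\subset SL(2)$ is the standard quaternion group.
- For AIII$(m,n)$ with $(m,n)\ne(1,3)$, put $N=m+n$ and let $x$ act on $V_j=\mathbb C^N\oplus\mathbb C^N$ by $\operatorname{diag}(x,-x^T)$. Let $\mathcal G$ be generated by the matrices $\operatorname{diag}(A,(A^T)^{-1})$ with $(\det A)^4=1$, by the exchange of the two summands and by conjugation.

In each case every element of $K_j$ is induced by an element of $\mathcal G$. For DIII$(4)$ this is the assumption that the block is not spinorial. Since $(V_j)_\pm=\mathfrak s_\pm V_j$, an isometry inducing $k\in K_j$ commutes or anticommutes with $J$ and has $\chi=k$.

The subgroup $F_j\subset\mathcal G$ acting trivially on $\mathfrak s$ is finite. It contains $1\otimes Q_8$ in the second case and $\operatorname{diag}(i,-i)$ in the third. Their centralizers in $so(V_j)$ are $sp(2n)$ and $gl(N)$ respectively. So in all three cases $\mathfrak m(so(V_j))^{F_j}=\mathfrak m(\mathfrak s)$. The preimage $G_j\subset\mathcal G$ of $K_j$ is therefore finite, and

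$$
\chi(G_j)=K_j,\qquad \mathfrak m(so(V_j))^{G_j}=W_j.
$$

*Step 2: passing from $K_j$ to $K$.* Write $K=K_j\times K_j'$. Define $V_j^{[k]}$ by conjugating the scalars and the form if $k$ is antilinear, and by replacing $J$ with $-J$ if $k$ reverses the grading. The space

$$
\hat V_j=\bigoplus_{k\in K_j'}V_j^{[k]}
$$

has rank $[K:K_j]\,r(X_j)$. The group $\hat G_j=G_j\times K_j'$ acts on it, with $G_j$ acting diagonally and $K_j'$ permuting the summands. We have $\chi(\hat G_j)=K$, and the block-diagonal potentials fixed by $\hat G_j$ form a copy of $W_j$.

*Step 3: assembling the blocks.* By (5.1), we can complete $\bigoplus\hat V_j$ to rank $r$ by adding polarized planes. A plane carries no nonzero potential. The group $K$ acts on it, with $\sigma$ exchanging the two isotropic basis vectors and $\kappa$ acting by conjugation.

Consider the tuples consisting of one element of each $\hat G_j$ and one element of $K$ for each plane, all with the same value of $\chi$. They form a finite group that projects onto every $\hat G_j$. Let $G$ be generated by this group and by the sign changes of the individual spaces $V_j^{[k]}$ and planes. The sign changes form a normal subgroup, so $G$ is finite, and $\chi(G)=K$. They force a fixed potential to be block diagonal. Hence $\mathfrak m^G\simeq\bigoplus W_j$.

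*Step 4: spinorial blocks for $r=4$.* If a spinorial block is present, (5.1) shows that it is the only block, that its group is $K$, and that its type is DIII$(4)$ or BDI$(5)$. In the first case take $G=K$.

In the second case use triality to view $\mathfrak g$ as $so(8)$ with the grading BDI$(6)$. Then $\mathfrak s=so(7)$ is the centralizer of the reflection in a real unit vector annihilated by the grading element. The group generated by $O(7)\times O(1)$ and conjugation induces all symmetries of $\mathfrak s$. The kernel of its action on $\mathfrak s$ is finite and contains that reflection. The preimage of $K$ is the required group.

This completes the proof of Theorem 2. ∎

## 6 Reductions of the focusing equation

### 6.1 Arbitrary rank

Under $p=q^\dagger$, equation (1.2) becomes

$$
q_t+q_{xxx}+3(q_xq^\dagger q+qq^\dagger q_x)=0.\tag{6.1}
$$

The choice $p=-q^\dagger$ changes the sign of the nonlinearity and has the same invariant subspaces. We also need the vector equation

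$$
q_t+q_{xxx}+6\big(|q|^2q_x+(q_x\cdot\bar q)\,q-(q\cdot q_x)\,\bar q\big)=0,\qquad q\in\mathbb C^n,\tag{6.2}
$$

where the dot denotes the bilinear scalar product.

We use the classification of Loos [16]; see also [14]. A triple system with positive definite $\tau$ is a direct sum of simple ones. For each type, the simple ones are one *complex* system, with group $\{1,\sigma\kappa\}$, and its *real forms*, with group $\mathbb K$. For the classical types they are as follows.

| Type | Complex system | Real forms |
|---|---|---|
| AIII$(m,n)$ | (6.1), $q$ any $m\times n$ matrix | real; quaternionic of size $\frac m2\times\frac n2$; Hermitian if $m=n$ |
| CI$(n)$ | (6.1), $q$ symmetric $n\times n$ | real; quaternionic skew-Hermitian of size $\frac n2$ |
| DIII$(n)$ | (6.1), $q$ skew-symmetric $n\times n$ | real; quaternionic Hermitian of size $\frac n2$ |
| BDI$(n)$ | (6.2) | $q\in\mathbb R^a\oplus i\mathbb R^b$, $a+b=n$, $a\ge b\ge0$ |

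The quaternionic entries require integer sizes. The type DIII$(4)=$ BDI$(6)$ has the four real forms shown in the last row, two of which also appear in the third.

**Theorem 3.** *Up to equivalence, the pointwise reductions of (6.1) with $q$ skew-symmetric of size $r$ are exactly the direct sums of systems from the table with $\sum r(X_j)\le r$. Such a sum is equivalent to a finite order reduction in rank $r$ if and only if both of the following hold.*

1. *All blocks are complex, or $\sum_{\rm real}r(X_j)+2\sum_{\rm complex}r(X_j)\le r$.*
2. *Either $r=4$, or every block is equivalent to one in the first three rows.*

*Proof.* Let $W$ consist of Hermitian matrices and let $0\ne a\in W$. The operator $a\square a:v\mapsto a^2v+va^2$ is positive semidefinite for the scalar product $\operatorname{tr}(vw)$. It is nonzero, since it sends $a$ to $2a^3$. So $\tau(a,a)>0$ and $W^1=0$. Loos's classification and Theorem 1(b) give necessity.

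For the converse it is enough to realize each complex system by Hermitian potentials in rank $r(X)$, because it contains its real forms. This system is $\{a-\theta a:a\in\mathfrak s_+\}$, where $\theta$ is the conjugation of a compact real form and $\theta J_X=-J_X$.

Give the minimizing module $M$ of Lemma 2 a Hermitian product invariant under the compact form. Then $M_+\perp M_-$. If $V=M\oplus M^*$, give $M^*$ the dual product. If $V=M$, use Schur's lemma to rescale the product so that the bilinear form defines a unitary map $M\to M^*$. An orthonormal basis of $V_+$ and the dual basis of $V_-$ now form an orthonormal basis of $V$. In it, $\pi(a-\theta a)=\pi(a)+\pi(a)^\dagger$ has the form (1.1) with $p=q^\dagger$.

Condition 1 is (5.1) for the smallest possible $K$. For condition 2, only the type BDI$(6)$ needs attention. The element $\sigma\kappa$ differs from $\theta$ by an inner automorphism, so it preserves both half-spin modules. For the form $(a,b)$, the element $\kappa$ defines the real algebra $so(a+1,b+1)$. It exchanges the half-spin modules exactly when $a-b\equiv2\pmod4$. So $(6,0)$ and $(4,2)$ are spinorial. The forms $(3,3)$ and $(5,1)$, with algebras $so(4,4)$ and $so^*(8)$, are not spinorial and are those of the third row. ∎

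**Example.** The real form $(n,0)$ is the vector mKdV equation

$$
u_t+u_{xxx}+6|u|^2u_x=0,\qquad u\in\mathbb R^n.\tag{6.3}
$$

For $n\ge3$ it is a pointwise reduction exactly when $r\ge r(\mathrm{BDI}(n))$. For $n=3,\dots,10$ these thresholds are $4,4,4,4,8,16,32,32$. By Theorem 3:

- for $n=3,4$ it is a finite order reduction for every $r\ge4$;
- for $n=5,6$ it is a finite order reduction for $r=4$ only;
- for $n\ge7$ it is not a finite order reduction in any rank.

For $n=7$ the constraint is $q=\sum u_je_j$, where $e_1,\dots,e_7$ are real skew-symmetric $8\times8$ matrices with $e_je_k+e_ke_j=-2\delta_{jk}$. Substitutions with anticommuting matrices are known for the matrix mKdV equation [26]. What is added here is the optimal rank and the absence of a reduction group.

### 6.2 The algebra $so(8)$

**Corollary 1.** *For $r=4$, equation (6.1) has exactly 25 inequivalent nonzero pointwise reductions:*

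1. *the six equations $q_t+q_{xxx}+3|q|^2q_x+3(q_x\cdot\bar q)q=0$ with $q\in\mathbb C^n$ or $q\in\mathbb R^n$, $n=1,2,3$;*
2. *the four equations (6.2) with $3\le n\le6$;*
3. *the twelve systems*
$$
\begin{aligned}
u_t+u_{xxx}+6(|u|^2+|v|^2)u_x+12(v\cdot v_x)u&=0,\\
v_t+v_{xxx}+6(|u|^2+|v|^2)v_x+12(u\cdot u_x)v&=0,
\end{aligned}
$$
*with $u\in\mathbb R^a$, $v\in\mathbb R^b$, $a\ge b\ge0$ and $3\le a+b\le6$;*
4. *the three decoupled pairs of equations $q_t+q_{xxx}+6|q|^2q_x=0$, each with a real or a complex scalar unknown.*

*All are equivalent to finite order reductions for $so(8)$, except the pair with one real and one complex unknown. That pair requires $r\ge6$.*

*Proof.* The types with $r(X)\le4$ are AIII$(1,n)$ for $n=1,2,3$, with minimal ranks $2,3,3$, and BDI$(n)$ for $3\le n\le6$, with minimal rank 4. More than one block is possible only for two blocks of type AIII$(1,1)$. Item 3 is (6.2) with $q=(u,iv)$.

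The systems are distinguished by the invariants of Lemma 1: their types, their groups and, in item 3, the algebra $so(a+1,b+1)$. The last statement follows from Theorem 3. ∎

The corresponding subspaces also occur among the Lie triple systems of the complex quadric listed by Klein [15].

**Remark 2.** The decoupling is easy to miss in coordinates adapted to root orbits. The four-component class B system obtained with $\mathbb Z_4$ in [6, Section 5.2] splits into two scalar AKNS pairs in the variables $(q_0\pm p_2,\ p_0\pm q_2)$. The NLS nonlinearity $Q^3=\frac12\{Q,Q,Q\}$ splits along the same blocks. Thus the two-component systems (30) and (35) of [7] are pairs of scalar NLS equations. The variables are $q_1\pm q_2$ for the first, and $q_1+\phi q_2$ with $\phi^2+\phi=1$ for the second.

## 7 Effects of the reductions on the Hamiltonian structures

Nonlocal Hamiltonian operators are known for vector mKdV equations and for the Sasa–Satsuma equation [1, 23]. We now determine the local ones for every direct sum $W=\bigoplus W_j$ of elementary systems. The proof uses the symbolic method, as in [21].

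Write (2.2) as $u_t=F$, let $D$ be the total $x$-derivative, and identify $W^*$ with $W$ by $\tau$. A *local operator* is a differential operator $\mathcal P$ on $W$-valued functions whose coefficients are smooth functions of $x$, $u$ and finitely many derivatives of $u$. It is *invariant* if

$$
\mathcal P_t=F'\mathcal P+\mathcal PF'^{\dagger},\tag{7.1}
$$

where $F'$ is the linearization of $F$, the dagger is the formal adjoint, and $\mathcal P_t$ is computed along the flow. If $F=\mathcal P\,\delta H/\delta u$ with $\mathcal P$ Hamiltonian, then $\mathcal P$ is invariant [20, Chapter 7].

**Theorem 4.** *The invariant local operators are exactly the direct sums $\bigoplus\mathcal P_j$ of the following operators on the blocks.*

1. *If $\sigma\notin K_j$, then $\mathcal P_j=c\operatorname{ad}J_{X_j}$, where $c$ is any complex constant for which this operator preserves $W_j$.*
2. *If $\sigma\in K_j$ and $X_j=\mathrm{AIII}(1,1)$, the block is $u_t+u_{xxx}\pm6u^2u_x=0$ over $\mathbb R$ or $\mathbb C$. Then $\mathcal P_j=cD$ with $c$ in that field.*
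3. *In all other cases $\mathcal P_j=0$.*

*The system has a Hamiltonian form with a local operator if and only if no block falls under case 3.*

*Proof. Step 1: restriction to $u=0$.* Put $S(a,b)c=\{a,c,b\}$. By (2.7), the transpose of $a\square b$ is $b\square a$, and $S(a,b)$ is symmetric. With

$$
\mathcal M=(u\square u)D+u_x\square u,\qquad\mathcal S=S(u,u_x),
$$

we have $F'=-D^3-3(\mathcal M+\mathcal S)$, $\mathcal M^\dagger=-\mathcal M$ and $\mathcal S^\dagger=\mathcal S$. So (7.1) becomes

$$
\mathcal P_t+[D^3,\mathcal P]+3[\mathcal M,\mathcal P]+3(\mathcal S\mathcal P+\mathcal P\mathcal S)=0.\tag{7.2}
$$

If $\mathcal P$ has order $n$, the terms of order $n+2$ show that its leading coefficient is constant. Hence an invariant operator that vanishes at $u=0$ is zero.

At $u=0$, equation (7.2) gives $[D^3,\mathcal P|_{u=0}]=0$. By considering the highest nonconstant coefficient, we see that $\mathcal P|_{u=0}=P(D)=\sum P_nD^n$ has constant coefficients. The explicit derivative $\partial\mathcal P/\partial x$ is invariant and vanishes at $u=0$, so it is zero.

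*Step 2: the quadratic terms.* Substitute $u=\varepsilon_1ae^{\xi x}+\varepsilon_2be^{\eta x}$ in (7.2), apply the result to a constant vector times $e^{kx}$, and take $\partial_{\varepsilon_1}\partial_{\varepsilon_2}$ at zero. Put $l=k+\xi+\eta$. The first two terms of (7.2) contribute a multiple of

$$
l^3-k^3-\xi^3-\eta^3=3(\xi+\eta)(k+\xi)(k+\eta).
$$

Wherever this factor vanishes, we therefore have

$$
MP(k)-P(l)M+(\xi+\eta)\big(SP(k)+P(l)S\big)=0,
$$

with $M=(k+\xi)\,a\square b+(k+\eta)\,b\square a$ and $S=S(a,b)$.

The choice $\xi=-\eta=k$ shows that every $P_n$ commutes with every $a\square b$. The choice $\xi=-k$, $\eta=l$ then gives

$$
(k+l)(b\square a)\frac{P(k)-P(l)}{k-l}=SP(k)+P(l)S.
$$

For $n\ge2$ the coefficient of $k^{n-1}l$ gives $(b\square a)P_n=0$. Any vector $w$ in the image of $P_n$ thus has $w\square a=0$ for all $a$. Since $\tau$ is nondegenerate, $P_n=0$. The terms of degree 0 and 1 give

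$$
SP_0+P_0S=0,\qquad(b\square a)P_1=SP_1.\tag{7.3}
$$

*Step 3: solving (7.3).* Let $\mathfrak l=\bigoplus\mathfrak s^\alpha$ be the algebra from the proof of Lemma 1, decomposed into simple ideals. By (2.6),

$$
W\otimes\mathbb C=\bigoplus_\alpha\mathfrak s^\alpha_+,\qquad\{a,b,c\}=[[a,\sigma b],c].
$$

The product of three summands is nonzero exactly when their labels are $\alpha,\sigma\alpha,\alpha$. The operators $a\square b$ span $\mathfrak l_0$, and the $\mathfrak s_+^\alpha$ are pairwise non-isomorphic irreducible $\mathfrak l_0$-modules. By Schur's lemma, $P_n$ is a scalar $c_n^\alpha$ on $\mathfrak s^\alpha_+$. Since $P_n$ is real, $c_n^{\kappa\alpha}=\overline{c_n^\alpha}$.

The first relation in (7.3) says $c_0^{\sigma\alpha}=-c_0^\alpha$. Hence $P_0$ vanishes on $W_j$ if $\sigma\in K_j$. Otherwise its possible restrictions to $W_j$ form a real space of dimension $2/|K_j|$. The operators in case 1 satisfy the same conditions by (2.1) and form a space of this dimension, so they exhaust it.

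Suppose $c_1^\alpha\neq0$. The second relation in (7.3) gives $\{b,a,c\}=\{a,c,b\}$ for $c\in\mathfrak s_+^\alpha$. Choose $b,c\in\mathfrak s_+^\alpha$ and $a\in\mathfrak s_+^{\sigma\alpha}$ with nonzero left side. The right side can be nonzero only if $\sigma\alpha=\alpha$.

The product on $\mathfrak s^\alpha_+$ is then totally symmetric, so $\mathfrak s_0^\alpha$ acts by $\tau$-symmetric operators. A commutator of symmetric operators is skew, so $\mathfrak s_0^\alpha$ is abelian. Irreducibility gives $\dim\mathfrak s_+^\alpha=1$, which is case 2. Thus $P(D)$ is one of the listed operators.

*Step 4: the listed operators are invariant.* In case 1, $\mathcal P_j$ commutes with $\mathcal M$ and anticommutes with $\mathcal S$, so (7.2) holds. It is skew because $(\mathcal P_ja)\square b=-a\square(\mathcal P_jb)$. Being constant and skew, it is Hamiltonian. For $c\ne0$, relation (7.1) says that $\mathcal P_j^{-1}F'$ is self-adjoint on the block. Hence $\mathcal P_j^{-1}F$ is a variational derivative by the Helmholtz criterion [20, Chapter 5].

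In case 2, $cD$ is the usual Hamiltonian operator of the scalar equation. In the complex case one takes the real part of the Hamiltonian.

So $P(D)$ is invariant, and $\mathcal P=P(D)$ by Step 1. If only cases 1 and 2 occur, we have obtained a Hamiltonian form. If a block falls under case 3, every invariant operator has zero component in it, so $F=\mathcal P\,\delta H/\delta u$ is impossible. ∎

**Corollary 2.** *Apart from the scalar mKdV equation, no real form in the table of Section 6.1 has a local Hamiltonian structure. This includes (6.3) for $n\ge3$ and the Sasa–Satsuma equation, which is the real form of type AIII$(1,2)$. Exactly 14 of the systems in Corollary 1 have no such structure: the real systems of item 1 with $n=2,3$, and those of item 3.*

For these systems, the loss of the canonical bracket noted in [6] cannot be repaired by any other local bracket. In particular, they have no Hamiltonian formulation with an ultralocal $r$-matrix bracket.

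## 8 Conclusions

We have determined, up to linear changes of the unknowns, all systems that finite reduction groups produce from the **DIII**-type MMKdV equations in any rank. Each is a decoupled collection of Athorne–Fordy systems reduced by at most two involutions. Theorem 2 decides which collections occur, and Theorem 4 gives all their local Hamiltonian structures.

Pointwise constraints yield strictly more, even among the sums of elementary systems. The difference consists of the spinorial blocks and the indices $[K:K_j]$ in (5.1). The proofs of Theorems 1(a) and 4 do not use the form of the ambient algebra, so they apply to every Hermitian symmetric space.

We have not classified the linear chains in Theorem 1(a). They are absent for finite order reductions and for the focusing and defocusing equations. Nonlocal reductions and differential constraints are also outside the scope of this paper.
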